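# How Far Below Brute Force Is $k$-Independent Set in Sparse Hypergraphs?

Claude

*Autonomous unpublished manuscript*

**Abstract.** How quickly can one find an independent set of constant size $k$ in an $n$-vertex hypergraph with $m$ hyperedges of arbitrary arities? Fritsch, Künnemann, Redzic and Stieß achieved time $\min\{n^{\omega k/3}+m^{k/3},\,n^k\}$, up to a polynomial factor independent of $k$, and based the optimality of the terms $m^{k/3}$ and $n^k$ on the hyperclique hypothesis. That hypothesis has since been refuted by algorithms for dense hypergraphs of bounded arity. We improve both terms, and go beyond what these dense algorithms provide.

- If $m\le n^h$ and $k>h$, we count the independent sets of size $k$ in time $O(n^{(1-\varepsilon_h)k})$ with $\varepsilon_h=\Omega(h^{-18})$, whatever the arities. This is new already for $h$-uniform hypercliques, where the previous explicit saving was $2^{-\Theta(2^h)}$.
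- If $m=n^\gamma$ with $\omega<\gamma<3$, we obtain time $n^{\sigma k+O(1)}$, where $\sigma$ is strictly smaller than both $\gamma/3$ and the dense 3-uniform exponent.

The same inverse-polynomial saving holds for Max-$h$-SAT and for weight-$k$ Boolean CSPs of arity $h$. All algorithms are deterministic.

## 1 Introduction

What does a bound on the number of hyperedges buy an algorithm? For independent sets, this question recently received a precise answer [FKRS26], resting on two hypotheses about dense instances. The clique hypothesis says that $k$-cliques in graphs need time about $n^{\omega k/3}$. The hyperclique hypothesis [LVW18] says that, from arity 3 on, exhaustive search cannot be improved.

The second hypothesis is false, as shown by Fischer [Fis26], by Alman, Li, Pant, Pratt and Williams [ALPPW26], and for arity 3 by Chan, Itakura, Ma and Yu [CIMY26]. This reopens the sparse problem without solving it. The new algorithms work on full adjacency arrays, so they do not profit from a small $m$. Their advantage also fades quickly as the arity grows.

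### 1.1 Result I: Faster $k$-Independent Set in Sparse Hypergraphs

A set of vertices is *independent* if it contains no hyperedge. The main theorem of [FKRS26] solves $k$-Independent Set ($k$-IS) in time
$$\min\{n^{\omega k/3}+m^{k/3},\ n^k\}\cdot n^{O(1)} .$$
From $m=n^3$ on, this is no better than exhaustive search. If all arities are at most $r<k$, one can run a dense algorithm instead. The only explicit bound for general $r$ that we know of is that of [ALPPW26], which gives time $n^{(1-2^{-\Theta(2^r)})k}$. A sparse hypergraph may, however, have hyperedges of every arity up to $k$.

*How much can be saved in the exponent when only the number of hyperedges is bounded?*

We show that the saving is at least inverse polynomial in $\log_n m$.

**Theorem 1.** *There are constants $\varepsilon_h>0$ with $\varepsilon_h=\Omega(h^{-18})$ such that the following holds for all integers $k>h\ge2$. The independent sets of size $k$ in an $n$-vertex hypergraph with at most $n^h$ hyperedges, of arbitrary arities, can be counted in time $O(n^{(1-\varepsilon_h)k})$.*

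The condition $k>h$ is necessary, since otherwise the input can have size $\Theta(n^k)$.

Our second theorem improves the term $m^{k/3}$ wherever it dominates. Let $\tau\le 3/4$ be such that $k$-cliques can be counted in time $n^{\tau k+O(1)}$. Let $0<\varepsilon<1/4$ be such that 4-cliques in 3-uniform hypergraphs can be counted in time $O(n^{4(1-\varepsilon)})$. Such constants exist (Section 2.1), and $\tau=\omega/3$ is one choice.

**Theorem 2.** *Let $3\tau\le\gamma\le3$ and $g=\gamma/3$. The independent sets of size $k$ in an $n$-vertex hypergraph with at most $n^\gamma$ hyperedges, of arbitrary arities, can be counted in time $O(n^{\sigma k+c})$, where $c$ is independent of $k$ and*
$$\sigma=g\cdot\frac{(1-\varepsilon)(1-\tau)}{1-\tau-\varepsilon(1-g)} .$$
*We have $\sigma=\tau$ at $\gamma=3\tau$ and $\sigma=1-\varepsilon$ at $\gamma=3$. Strictly between these values, $\sigma<\min\{\gamma/3,\,1-\varepsilon\}$.*

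The table compares the coefficients of $k$ in the exponent of $n$, for $\tau=\omega/3$.

| Hyperedges | [FKRS26] | Dense algorithms, arity $\le r$ | This paper, any arity |
|---|---|---|---|
| $n^\gamma$, $\omega<\gamma<3$ | $\gamma/3$ | $1-\varepsilon$ for $r=3$ | $\sigma<\min\{\gamma/3,1-\varepsilon\}$ |
| $n^h$, $h\ge3$ | $1$ | $1-2^{-\Theta(2^r)}$ | $1-\Omega(h^{-18})$ |

We do not improve the clique term. A refutation of the clique hypothesis has also been announced (see the references of [MIT26]). We do not use it, but any faster algorithm for counting cliques enters Theorem 2 through $\tau$.

### 1.2 Result II: Inverse-Polynomial Savings for Hypercliques and Boolean CSPs

Theorem 1 contains the dense $h$-uniform problem as a special case, so it requires a better dense algorithm. Given arrays $A_I$ with entries in a commutative ring, the *hyperclique sum* is
$$\sum_{x\in[n]^k}\ \prod_{I\subseteq[k],\ |I|\le h}A_I(x_I). \tag{1}$$
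For $0/1$ arrays, it counts $k$-cliques in $h$-uniform hypergraphs.

**Theorem 3.** *For all $k>h\ge2$, the sum (1) can be evaluated with $O(n^{(1-\varepsilon_h)k})$ ring operations and bookkeeping steps, where $\varepsilon_h=\Omega(h^{-18})$.*

Thus the saving decays polynomially in $h$ rather than doubly exponentially. We have not optimized the exponent 18. The constant hidden in the $\Omega$ is tiny, so for small $h$, such as $h=3$, the earlier algorithms remain faster. We claim no matching lower bound.

Weight-$k$ Boolean CSPs were studied in [KM20, FKRS26], and their link to hypercliques carries the new saving over. The same is true of Max-SAT [Wil05, LVW18].

**Corollary 4.** *Let $h\ge2$, and consider $m$ Boolean constraints of arity at most $h$ on $n$ variables.*

1. *For $k>h$, the satisfying assignments of weight $k$ can be counted in time $O(n^{(1-\varepsilon_h)k}m^2)$.*
2. *The maximum number of simultaneously satisfiable constraints can be computed in time $2^{(1-\varepsilon_h)n}\,\mathrm{poly}(n,m)$.*

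### 1.3 Detailed Results and Technical Overview

**Tables and blocks.** After writing vertices in binary, (1) becomes a sum over $\{0,1\}^N$ of a product of $h+1$ functions, which we call tables. Each table ignores its own block of variables. Two such tables are easy to handle. With more tables, the obstacle is that the product of two of them no longer ignores anything.

**Splitting a table.** We relax "ignores a block" to "has low degree on a block". We then write a table as $f=f^{\rm inv}+f^{\rm low}$. The first part ignores a small set $Z$ after a change of coordinates. The second part has low degree on a set $Y$ of our choice. The change of coordinates swaps variables as prescribed by an error-correcting code.

Several tables can share one change of coordinates, and then their parts $f^{\rm inv}$ can be multiplied cheaply. Several tables can also share one set $Y$, and then their parts $f^{\rm low}$ can be multiplied cheaply.

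**Merging many tables at once.** We arrange the tables in a grid. Each row shares a change of coordinates and each column shares a set $Y$. In every term of the expanded product, many tables merge along one row or along the columns. This reduces $p$ tables to $p^{1/3+o(1)}$ tables. The reduction roughly squares the ratio of block size to degree that we must demand. Since $2\cdot\frac13<1$, the overall loss is polynomial in $p$.

**Sparse hypergraphs.** Inclusion–exclusion turns forbidden hyperedges into required ones, and required hyperedges of large arity are cheap to enumerate. For Theorem 2 we also treat disjoint required triples as single variables with $O(m)$ values, and pass them to a hyperclique algorithm.

**Origin of the ideas.** Writing a count as a signed sum and choosing a separate evaluation order for each term is the principle behind [Fis26, ALPPW26]. As those papers explain, it is closely related to the refutations of the Exponential Time Hypothesis. Both papers use an identity that swaps two indices. Superposing permuted copies of an instance and then correcting the cross terms goes back to Pan's trilinear aggregation [Pan78].

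Our code is Gilbert's [Gil52]. We handle low-degree functions by trimmed Möbius inversion [BHKK10], as is done in algorithms for polynomial systems [Din21]. Combining inclusion–exclusion over matchings with clique counting is due to [FKRS26]. The new ingredients are the code-based splitting lemma (Lemma 8), the grid reduction (Lemma 11), and the use of matching edges as variables in Theorem 2.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and logarithms are binary. The parameters $k$ and $h$ are constants. Hyperedges have between $2$ and $k$ vertices, since larger ones are irrelevant. They are stored in a search tree.

Our algebraic algorithms use only addition, subtraction and multiplication. To count, we run them modulo a power of two that exceeds the answer, so intermediate values do not grow.

**Tables.** Let $X$ be a set of $N$ Boolean variables, and identify $x\in\{0,1\}^X$ with its set of ones. A *table* is a function $f$ from $\{0,1\}^X$ to a commutative ring. It has a unique multilinear expansion $f(x)=\sum_{T\subseteq x}\hat f(T)$, and we store it as its list of nonzero coefficients.

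For $B\subseteq X$, let $\deg_B f$ be the largest $|T\cap B|$ with $\hat f(T)\ne0$. Equivalently, $\deg_B f\le d$ if every way of fixing the variables outside $B$ leaves a polynomial of degree at most $d$. In particular, $\deg_Bf=0$ means that $f$ does not depend on $B$.

A bijection $\Psi$ of $\{0,1\}^X$ *avoids* $B$ if it is the identity on the coordinates in $B$ and acts on the other coordinates independently of those in $B$. The degree on $B$ is subadditive under products. It does not increase when we add tables, shrink $B$, sum over variables outside $B$, or compose with a bijection that avoids $B$.

For $\rho\ge32$, an *$(\ell,\rho)$-table* is a table $f$ together with a *block* $B$ such that $|B|=\ell$ and $\deg_Bf\le\ell/\rho$. Its nonzero coefficients are indexed by members of
$$\mathcal D(B)=\{x:\ |x\cap B|\le |B|/32\}.$$
The binary entropy of $1/32$ is below $1/4$, so
$$\sum_{i\le \ell/32}\binom{\ell}{i}\le2^{\ell/4}\qquad\text{and}\qquad|\mathcal D(B)|\le2^{N-3|B|/4}. \tag{2}$$

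An *instance* is a list $f_1,\dots,f_p$ of such tables with pairwise disjoint blocks. Its *value* is $\sum_x\prod_jf_j(x)$. The notation $O^*$ hides factors polynomial in $N$ and factors depending only on constant parameters such as $p$ and $\rho$.

**Lemma 5 (Basic operations).** *Suppose all input tables have blocks of size at least $\ell$. Each of the following can be computed in time $O^*(2^{N-3\ell/4})$:*

1. *the table $f\circ\Psi$, for a polynomial-time bijection $\Psi$ that avoids the block of $f$;*
2. *the sum of $f$ over all assignments to a set $Z$ disjoint from its block, viewed as a table that does not depend on $Z$;*
3. *the product of constantly many tables whose degrees on a given set $B$, with $|B|\ge\ell$, add up to at most $|B|/32$.*

*Proof.* The set $\mathcal D(B)$ is closed under taking subsets. Take the array of those coefficients of a table that are indexed by $\mathcal D(B)$. For each variable $v$ in turn, add the entry at $x\setminus\{v\}$ to the entry at $x$, for all $x\in\mathcal D(B)$ containing $v$. This produces the values of the table on $\mathcal D(B)$, whatever its degree. The process can be reversed by subtraction.

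In cases 1 and 2, let $B$ be the block of $f$. In all three cases the result has degree at most $|B|/32$ on $B$, so its values on $\mathcal D(B)$ determine all its coefficients. These values are obtained from the values of the inputs on $\mathcal D(B)$ by permuting, adding or multiplying entries. The time bound follows from (2). ∎

**Lemma 6 (Equalizing blocks).** *Suppose that each table of an instance is an $(\ell_j,\rho)$-table, where $\ell_j/\ell$ is an integer bounded by a constant. In time near-linear in the input, we can write its value as the sum of the values of $O(1)$ instances of equally many $(\ell,\rho)$-tables.*

*Proof.* Cut the block of $f_j$ into $\ell_j/\ell$ segments of size $\ell$. Every monomial of $f_j$ has at most $\ell/\rho$ variables in some segment, and we assign it to the first such segment. This writes $f_j$ as a sum of $(\ell,\rho)$-tables, one per segment. Now multiply out. ∎

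### 2.1 Algorithms Used as Subroutines

Theorems 1 and 3 are proved from scratch. Theorem 2 uses the following two facts.

**(A)** For every $s$, the $s$-cliques in an $s$-partite graph with parts of size $n$ can be counted in time $O(n^{\tau s+c_0})$, with $c_0$ independent of $s$. One can take $\tau=\omega/3$ [NP85], and $\omega\le9/4$ [OAI26].

**(B)** For $k=4$, $h=3$ and $0/1$ arrays, the sum (1) can be evaluated in time $O(n^{4(1-\varepsilon)})$. Fischer [Fis26] proves the bound $O(n^{3.99999})$ and reports that it can be optimized to $O(n^{3.9583})$. Theorem 3 also supplies some $\varepsilon>0$.

## 3 Hypercliques with Inverse-Polynomial Savings

Here we prove Theorem 3. Call a pair $(R,L)$ of powers of two, with $R\ge32$ and $L\ge2$, *good for $p$* if the following holds: for every positive multiple $\ell$ of $L$, the value of any instance of at most $p$ many $(\ell,R)$-tables can be computed in time $O^*(2^{N-\ell/L})$.

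**Theorem 7 (Products of tables).** *For every $p\ge2$ there is a pair $(R_p,L_p)$ that is good for $p$, with $L_p=O(p^{17})$.*

We first prove the splitting lemma. We then use it to remove one table at a time, which suffices for bounded $p$. Finally, we use it to remove many tables at once.

### 3.1 Splitting a Table

**Lemma 8 (Splitting).** *Let $a\le D$ and $Q\ge6D/a$ be positive integers with $4QD\le N$. Let $S_1,\dots,S_c,Y_1,\dots,Y_c,Z$ be pairwise disjoint subsets of $X$ with*
$$|S_j|=QD,\qquad |Y_j|=D,\qquad |Z|=a,$$
*and let $W$ be their union. There is an involution $\Psi$ of $\{0,1\}^X$ that avoids every set disjoint from $W$, such that every table $f$ can be written as $f=f^{\rm inv}+f^{\rm low}$ with the following properties.*

1. *The table $f^{\rm inv}\circ\Psi$ does not depend on $Z$.*
2. *For every $j$, $\deg_{Y_j}f^{\rm low}\le\deg_{S_j}f+a$.*
3. *For every $B$ disjoint from $W$, both parts have degree at most $\deg_Bf$ on $B$.*

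*After $O^*(2^{N/2})$ preprocessing, $\Psi$ can be evaluated in polynomial time. If $f$ has a block of size $\ell$ disjoint from $W$, both parts can then be computed in time $O^*(2^{N-3\ell/4})$.*

*Proof.* We first choose words $\varphi(z)\in[Q]^D$, one for each $z\in\{0,1\}^Z$, such that any two agree in fewer than $a$ positions. The number of words that agree with a given word in at least $a$ positions is at most
$$\binom Da Q^{D-a}\le\Big(\frac{eD}{aQ}\Big)^aQ^D<2^{-a}Q^D .$$
Hence a greedy choice yields $2^a$ words. It takes time $O^*(2^aQ^D)\le O^*(2^{2QD})\le O^*(2^{N/2})$.

Name the variables of $Y_j$ as $y_{j,t}$ and those of $S_j$ as $s_{j,t,i}$, for $t\in[D]$ and $i\in[Q]$. Write an assignment as $(u,z)$, where $z$ is its part on $Z$. Let $\pi_z$ act on $u$ by exchanging the entries at $y_{j,t}$ and $s_{j,t,\varphi(z)_t}$, for all $j$ and $t$. This is an involution. Define
$$\Psi(u,z)=(\pi_zu,\,z),\qquad f^{\rm inv}(u,z)=\sum_{z'\in\{0,1\}^Z}f(\pi_{z'}\pi_zu,\ z').$$
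Then $f^{\rm inv}(\Psi(u,z))=\sum_{z'}f(\pi_{z'}u,z')$, which proves property 1.

The table $f^{\rm inv}$ arises from $f$ by composing with $\Psi$, summing over $Z$, and composing with $\Psi$ again. This gives property 3 and, by Lemma 5, the running time.

For property 2, observe that the summand $z'=z$ equals $f(u,z)$. Therefore
$$f^{\rm low}(u,z)=-\sum_{z'\ne z}f(\pi_{z'}\pi_zu,\ z').$$
Fix $z\ne z'$. The function $u\mapsto f(\pi_{z'}\pi_zu,z')$ arises from $f(\cdot,z')$ by permuting variables. The map $\pi_z$ moves the entry at $y_{j,t}$ to position $s_{j,t,\varphi(z)_t}$. If $\varphi(z)_t\ne\varphi(z')_t$, then $\pi_{z'}$ leaves it there.

So all but fewer than $a$ variables of $Y_j$ are substituted into positions of $S_j$. A monomial of $f(\cdot,z')$ uses at most $\deg_{S_j}f$ positions of $S_j$. After the substitution it thus contains at most $\deg_{S_j}f+a$ variables of $Y_j$. This holds for all $z$ and all $z'\neq z$, which proves property 2. ∎

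### 3.2 Removing One Table

**Lemma 9.** *The pair $(32,2)$ is good for $2$.*

*Proof.* A single table has value $\sum_T\hat f(T)2^{N-|T|}$. For two tables $f,g$ with blocks $B_1,B_2$, write
$$f=\sum_{T\subseteq B_1}x^Tf_T,\qquad g=\sum_{U\subseteq B_2}x^Ug_U .$$
Here $x^T$ is the product of the variables in $T$, the function $f_T$ does not depend on $B_1$, and $g_U$ does not depend on $B_2$. Only sets with $|T|,|U|\le\ell/32$ occur, so by (2) there are at most $2^{\ell/2}$ pairs $(T,U)$. Each pair contributes
$$\sum_{x_{X\setminus(B_1\cup B_2)}}\Big(\sum_{x_{B_2}}x^Uf_T\Big)\Big(\sum_{x_{B_1}}x^Tg_U\Big).$$
The functions $f_T$ and $g_U$ have $2^{N-\ell}$ values each. Hence a contribution can be computed in time $O^*(2^{N-\ell})$, and the total time is $O^*(2^{N-\ell/2})$. ∎

**Lemma 10.** *Let $p\ge3$. If $(\rho,\lambda)$ is good for $p-1$, then $(2^9\rho^2,\ 2^9\rho^2\lambda)$ is good for $p$.*

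*Proof.* By Lemma 9 we may assume that there are at least three tables. Write the block size as $\ell=2^9\rho^2a$, where $\lambda$ divides $a$. Every table has degree at most $a$ on its block $B_j$. Put $D=4\rho a$ and $Q=32\rho$, so that $\ell=4QD$.

Choose $S_1$ in the first half of $B_1$ and $S_2$ in the first half of $B_2$. Choose $Y_1,Y_2,Z$ in the first half of $B_3$. Replace these three blocks by their second halves, and apply Lemma 8 to $f_1$ and $f_2$. We have
$$f_1f_2f_3=(f_1^{\rm low}f_3)\cdot f_2\ +\ f_1^{\rm inv}\cdot(f_2^{\rm low}f_3)\ +\ (f_1^{\rm inv}f_2^{\rm inv})\cdot f_3 .$$

In the first term, the bracket has degree at most $3a\le D/\rho$ on $Y_1$, which becomes its block. In the second term, the same holds with $Y_2$.

In the third term, we compose all tables of the instance with $\Psi$. This preserves the value, since $\Psi$ is a bijection. It also preserves the degree bounds, since $\Psi$ avoids all blocks. The bracket then does not depend on $Z$, which becomes its block.

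We obtain three instances with at most $p-1$ tables each, in time $O^*(2^{N-3a/4})$ by Lemma 5. Each table is an $(\ell',\rho)$-table with $\ell'\in\{a,D,\ell/2,\ell\}$. Lemma 6 reduces all block sizes to $a$, and the resulting instances are evaluated in time $O^*(2^{N-a/\lambda})$. ∎

Iterating Lemma 10 gives a good pair for every $p$, but of doubly exponential size.

### 3.3 Removing Many Tables

**Lemma 11 (Merging).** *Let $c\ge2$, $q\ge1$ and $\rho\ge32$ be constant powers of two. Let $a$ be a positive integer and $\ell=2^8\rho^2q^3a$. Consider an instance whose blocks all have size at least $a$. Suppose that at most $qc$ of its tables are marked* active, *and that each of these has degree at most $a$ on a block of size $\ell$.*

*In time $O^*(2^{N-3a/4})$ we can construct $O(1)$ instances whose values add up to the given value. In each of them, every unmarked table is replaced by one table with the same block and degree bound. The active tables are replaced by*

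1. *at most $2q$* row tables, *each of degree $0$ on a block of size $a$, and*
2. *at most $c(2+3\log q)$ further tables, each an $(\ell',\rho)$-table with $\ell'\in\{2\rho qa,\ \ell/2\}$.*

*Proof.* Put $D=2\rho qa$ and $Q=16\rho q$, so that $Q\ge 6D/a$ and $\ell=8qQD$. Cut the block of each active table into a *reserve* of size $\ell/2$ and $2q$ *pieces* of size $2QD$.

We proceed in rounds as long as at least $c$ tables are active. Each round branches into several instances, which we process separately. We maintain the following invariant. At the start of round $t$, all blocks are pairwise disjoint. The block of each active table consists of its reserve and its pieces $t,t+1,\dots,2q$, and the table has degree at most $a$ on it.

**Splitting the grid.** Suppose that $p'$ tables are active at the start of round $t$. Arrange $q'c$ of them in a grid $(f_{ij})$ with $q'=\lfloor p'/c\rfloor\le q$ rows and $c$ columns. Choose pairwise disjoint sets as follows:

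- $S_{ij}$ of size $QD$ in the $t$-th piece of $f_{ij}$;
- $Y_j$ of size $D$ in the $t$-th piece of $f_{1j}$;
- $Z_i$ of size $a$ in the $t$-th piece of $f_{i1}$.

They fit because $QD+D+a\le2QD$. The invariant gives $\deg_{S_{ij}}f_{ij}\le a$. Now remove the $t$-th piece from the block of every active table.

For each row $i$, apply Lemma 8 to the sets $S_{i1},\dots,S_{ic},Y_1,\dots,Y_c,Z_i$. This yields an involution $\Psi_i$ that avoids all current blocks, and decompositions $f_{ij}=f_{ij}^{\rm inv}+f_{ij}^{\rm low}$ such that
$$f_{ij}^{\rm inv}\circ\Psi_i\ \text{ does not depend on }Z_i,\qquad \deg_{Y_j}f^{\rm low}_{ij}\le2a .$$
Both parts keep the block of $f_{ij}$ and have degree at most $a$ on it.

Multiplying out gives $2^{q'c}$ instances, in which each grid cell holds either its invariant part or its low part. Each of these instances falls into one of two cases.

**Row case: some row $i$ holds at least $c/2$ invariant parts.** Compose every table of the instance with $\Psi_i$. This preserves the value and all degree bounds on the current blocks. The invariant parts of row $i$ now do not depend on $Z_i$. Replace them by their product, which is a row table with block $Z_i$ and is no longer active. All other active tables stay active.

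**Column case: every row holds more than $c/2$ low parts.** For each column $j$ that holds a low part, replace its low parts by their product. This product has degree at most $2aq=D/\rho$ on $Y_j$. It is therefore a $(D,\rho)$-table with block $Y_j$, and it is no longer active. All other active tables stay active.

In both cases the new blocks lie in the pieces that were just removed, so the invariant is maintained.

**Counting the tables.** Every round lowers the number of active tables by at least $c/2$. Hence there are at most $2q$ rounds, the pieces suffice, and at most $2q$ row tables are created.

A round in the column case lowers the number of active tables by more than $q'c/2\ge p'/4$. We start with at most $qc$ active tables and stop when fewer than $c$ remain. So along any branch the column case occurs at most $1+\log_{4/3}q\le1+3\log q$ times, and each occurrence creates at most $c$ tables.

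At the end, we give each of the fewer than $c$ remaining active tables its reserve as its block. This makes it an $(\ell/2,\rho)$-table. The bounds in items 1 and 2 follow.

**Running time.** The branching tree has at most $2^{2q^2c}=O(1)$ leaves. Every step is an operation from Lemma 5 or Lemma 8 on tables whose blocks have size at least $a$. ∎

Two applications of this lemma reduce the number of tables to about its cube root. The second application acts only on the row tables produced by the first. These have degree $0$, so it makes no further demand on the degrees of the input.

**Lemma 12.** *Let $c\ge2$ be a power of two. If $(\rho,\lambda)$ is good for $20c\log c$, then $(2^8\rho^2c^6,\ 2^{19}\rho^4c^9\lambda)$ is good for $c^3$.*

*Proof.* Write the block size as
$$\ell=2^8\rho^2c^6\,a_1,\qquad a_1=2^{11}\rho^2c^3\,a_2,$$
where $\lambda$ divides $a_2$. Every table has degree at most $a_1$ on its block.

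Mark all tables active and apply Lemma 11 with $q=c^2$ and $a=a_1$. Each resulting instance has at most $2c^2$ row tables, with blocks of size $a_1$, and at most $c(2+6\log c)$ further tables.

Now mark only the row tables active, and apply Lemma 11 with $q=2c$ and $a=a_2$. This is allowed because $a_1=2^8\rho^2(2c)^3a_2$. The row tables are replaced by at most $4c+c(5+3\log c)$ tables.

In total, at most $c(11+9\log c)\le20c\log c$ tables remain. Each is an $(\ell',\rho)$-table, where $\ell'/a_2$ is an integer bounded by a constant. By Lemma 6 we may assume $\ell'=a_2$. The resulting $O(1)$ instances are evaluated in time $O^*(2^{N-a_2/\lambda})$, which also covers the cost of constructing them. ∎

**Proof of Theorem 7.** Let $\alpha=0.335$. For given $p$, let $c$ be the least power of two with $c^3\ge p$, and put $p'=20c\log c$. Since $c<2p^{1/3}$ and $\alpha>1/3$, there is an absolute constant $p_0\ge2$ such that $p'\le p^\alpha$ for all $p>p_0$.

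For $p\le p_0$, define $(R_p,L_p)$ by Lemmas 9 and 10. These pairs are bounded by an absolute constant. For $p>p_0$, define $(R_p,L_p)$ from $(R_{p'},L_{p'})$ by Lemma 12. Then
$$R_p\le2^{14}p^2R_{p'}^2,\qquad L_p\le2^{28}p^3R_{p'}^4L_{p'} .$$

After $i$ steps of the map $p\mapsto p'$, the argument is at most $p^{\alpha^i}$. It drops to at most $p_0$ after $J\le\log_{1/\alpha}\log p+O(1)$ steps. Since $\alpha<1/2$, we have $2^J=o(\log p)$. Unrolling the first recurrence gives
$$\log R_p\le\sum_{i<J}2^i\,(2\alpha^i\log p+14)+O(2^J)\le\Big(\frac{2}{1-2\alpha}+o(1)\Big)\log p .$$
As $2/(1-2\alpha)<6.1$, we get $R_p=O(p^{6.1})$.

The second recurrence now gives $L_p\le O(p^{3+24.4\alpha})\,L_{p'}\le O(p^{11.18})\,L_{p'}$. Therefore
$$\log L_p\le\frac{11.18}{1-\alpha}\log p+O(J)\le16.82\log p+O(\log\log p),$$
and so $L_p=O(p^{17})$. ∎

**Proof of Theorem 3.** Let $L=L_{h+1}$ and define
$$\varepsilon_h=\frac1{4(h+1)L}=\Omega(h^{-18}).$$
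Pad the arrays with zeros so that $n=2^w$, and encode $x\in[n]^k$ by $N=kw$ bits.

Choose $h+1$ disjoint groups of positions in $[k]$, each of size $\lfloor k/(h+1)\rfloor\ge k/(2(h+1))$. Every set $I$ with $|I|\le h$ misses some group, and we assign $A_I$ to the first such group. Let $f_j$ be the product of the factors assigned to group $j$.

Let $\ell$ be the largest multiple of $L$ that is at most $\lfloor k/(h+1)\rfloor w$, and let $B_j$ consist of $\ell$ bits of group $j$. Then $f_j$ does not depend on $B_j$, so its coefficients can be computed in time $O^*(2^{N-\ell})$.

The sum (1) is the value of the instance $f_1,\dots,f_{h+1}$. Theorem 7 computes it in time
$$O^*(2^{N-\ell/L})\le n^{(1-2\varepsilon_h)k}\,(\log n)^{O(1)}. \qquad ∎$$

## 4 $k$-Independent Set in Non-Uniform Hypergraphs

We turn to a hypergraph $H=(V,E)$ with $n$ vertices and $m$ hyperedges. Both algorithms of this section begin by eliminating large arities.

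**Lemma 13 (Eliminating large hyperedges).** *Fix $h\ge2$. The number of independent sets of size $k$, multiplied by $k!$, is a signed sum of $O(1)$ terms. Each term comes with integers $t,k'\ge0$ such that $k-k'\ge(h+1)t$, and $k'=k$ if $t=0$. The term is a sum of $O(m^t)$* residual sums, *which can be enumerated in time $O(m^t)$.*

*A residual sum ranges over $V^{k'}$, and its summand is a product of $O(1)$ factors with values in $\{0,1\}$. Each factor has at most $h$ arguments and can be evaluated in time $O(\log n)$. A factor with three or more arguments is nonzero on only $O(m)$ tuples, which can be listed in time $O(m)$.*

*Proof.* For $x\in V^k$ and $I\subseteq[k]$, let $e_I(x)=1$ if the vertices $x_i$ with $i\in I$ are distinct and form a hyperedge, and let $e_I(x)=0$ otherwise. Let $b(x_i,x_j)$ indicate that $x_i\ne x_j$ and $\{x_i,x_j\}\notin E$. The number we want is
$$\sum_{x\in V^k}\prod_{i<j}b(x_i,x_j)\prod_{|I|\ge3}(1-e_I(x))=\sum_{\mathcal P}(-1)^{|\mathcal P|}\sum_{x\in V^k}\prod_{i<j}b(x_i,x_j)\prod_{I\in\mathcal P}e_I(x),$$
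where $\mathcal P$ ranges over the constantly many families of subsets of $[k]$ of size at least 3.

Fix $\mathcal P$ and start with $U=\emptyset$. As long as some $I\in\mathcal P$ satisfies $|I\setminus U|>h$, select it and add its elements to $U$. If $t$ sets are selected, then $|U|\ge(h+1)t$. Put $k'=k-|U|$.

A nonzero summand maps each selected set onto a hyperedge. We enumerate an ordered hyperedge for each selected set and discard inconsistent combinations. This lists every relevant assignment to the positions in $U$ exactly once, in time $O(m^t)$.

Fixing such an assignment leaves a sum over the other $k'$ positions. By the stopping rule, every factor has at most $h$ free arguments. A factor with three or more free arguments is a restriction of some $e_I$, so one pass over $E$ lists its at most $k!\,m$ nonzero tuples. ∎

### 4.1 Hypergraphs with at Most $n^3$ Hyperedges

Apply Lemma 13 with $h=3$. We give two algorithms for a residual sum and run the faster one.

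**Lemma 14.** *Under the assumptions of Theorem 2, a residual sum over $V^{k'}$ can be evaluated in time $O(n^{\sigma k'+c})$, where $c$ is independent of $k'$.*

*Proof.* We may assume $k'\ge1$. Among the factors with three arguments, choose a maximal family whose argument sets are pairwise disjoint. Suppose it has $j$ members and leaves $s=k'-3j$ positions uncovered. Put $y=s/k'$.

**First algorithm.** Enumerate the $O(m^j)$ choices of nonzero triples for the chosen factors. By maximality, every factor now has at most two free arguments. What remains is to count $s$-cliques in an $s$-partite graph. By (A), the total time is
$$m^jn^{\tau s+O(1)}\le n^{k'\,a(y)+O(1)},\qquad\text{where } a(y)=g-(g-\tau)y .$$

**Second algorithm.** Regard each chosen triple of positions as one variable, whose domain is the list of nonzero triples of its factor. If some list is empty, the sum is zero. Each uncovered position is a variable with domain $V$. All domains have size $O(n^3)$, and the product of their sizes is $P=O(m^jn^s)$.

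Distribute the variables among four groups, always adding the next one to a group whose product of domain sizes is currently smallest. Each group then has $O(P^{1/4}n^3)$ joint assignments.

Every factor involves at most three variables, so it misses a group. After padding with zeros, the sum thus has the form (1) with $k=4$, $h=3$ and domain size $O(P^{1/4}n^3)$. Since $\varepsilon<1/4$, building the four arrays costs less than running (B). The total time is
$$P^{1-\varepsilon}n^{O(1)}\le n^{k'\,b(y)+O(1)},\qquad\text{where } b(y)=(1-\varepsilon)\big(g+(1-g)y\big).$$

**Comparison.** The function $a$ is nonincreasing and $b$ is nondecreasing. Put $\Delta=1-\tau-\varepsilon(1-g)$, which is positive, and $y^*=\varepsilon g/\Delta$. Substitution gives
$$a(y^*)=b(y^*)=\frac{g(1-\varepsilon)(1-\tau)}{\Delta}=\sigma .$$
Hence $\min\{a(y),b(y)\}\le\sigma$ for every $y$. ∎

**Proof of Theorem 2.** Since $\Delta\le1-\tau$, we have $\sigma\ge(1-\varepsilon)g\ge\frac34g$. In Lemma 13 we have $t\le(k-k')/4$, so
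$$m^t\le n^{3g(k-k')/4}\le n^{\sigma(k-k')}.$$
Multiplying by the bound of Lemma 14 gives time $O(n^{\sigma k+c})$.

The values of $\sigma$ at $g=\tau$ and $g=1$ follow by substitution. The inequality $\sigma<g$ is equivalent to $g>\tau$. The inequality $\sigma<1-\varepsilon$ is equivalent to $(1-g)(1-\tau-\varepsilon)>0$, which holds for $g<1$. ∎

### 4.2 Hypergraphs of Arbitrary Density

**Proof of Theorem 1.** Let $m\le n^h$, and take $\varepsilon_h$ from Theorem 3. Note that $\varepsilon_h<1/(2(h+1))$. Preparing the input takes time $O(n^h\log n)$, which is within the claimed bound.

Apply Lemma 13 and consider one term. Since $t\le(k-k')/(h+1)$, the number of its residual sums is
$$O(m^t)\le O\big(n^{(1-\frac1{h+1})(k-k')}\big).$$

Suppose first that $k'>h$. Each residual sum has the form (1), and its arrays can be built in time $O(n^h\log n)$. By Theorem 3 it is evaluated in time $O(n^{(1-\varepsilon_h)k'})$. The term therefore costs $O(n^{(1-\varepsilon_h)k})$.

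Suppose now that $k'\le h$. Then $k'<k$, so $t\ge1$ and $k-k'\ge h+1>k'$. In particular, $k-k'\ge k/2$. We evaluate each residual sum by exhaustive search, in total time
$$O\big(n^{k-\frac{k-k'}{h+1}}\log n\big)\le O\big(n^{(1-\frac1{2(h+1)})k}\log n\big)\le O(n^{(1-\varepsilon_h)k}). \qquad ∎$$

This proof uses Theorem 3 only as a black box on $0/1$ arrays. Any future saving below $1/(2(h+1))$ for counting $h$-uniform hypercliques therefore extends to all hypergraphs with $n^h$ hyperedges.

## 5 Consequences for Boolean CSPs

It remains to prove Corollary 4. We use the standard device of recording the number of violated constraints in the exponent of a formal variable. We work in the ring
$$(\mathbb Z/2^w\mathbb Z)[\xi]\,/\,(\xi^{m+1}-1),$$
where $2^w$ exceeds the number of summands in (1). One ring operation costs $O(m^2)$ operations on $w$-bit integers, and $\xi$ is invertible.

**Proof of Corollary 4.** For part 1, write the number of violated constraints as a multilinear integer polynomial of degree at most $h$ in the $n$ variables. Let $\kappa(T)$ be its coefficient at the monomial $T$.

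For $|I|\le h$, define $A_I(x_I)=\xi^{\kappa(\{x_i:\,i\in I\})}$ if the entries of $x_I$ are distinct, and $A_I(x_I)=0$ otherwise. A tuple $x\in[n]^k$ with a repeated entry contributes $0$ to (1). Any other tuple contributes $\xi^v$, where $v\in\{0,\dots,m\}$ is the number of constraints violated when exactly the variables in $x$ are true.

The constant coefficient of (1) is therefore $k!$ times the number of satisfying assignments of weight $k$. Theorem 3 gives the time bound.

For part 2, add at most $h$ dummy variables and divide the variables into $h+1$ groups of equal size. View each group as one variable with $2^{\lceil n/(h+1)\rceil}$ values. Assign every constraint to the set $I$ of groups that it touches, and note that $|I|\le h$. Let $A_I$ be $\xi$ raised to the number of violated constraints assigned to $I$.

The coefficient of $\xi^v$ in (1) counts the assignments that violate exactly $v$ constraints. Theorem 3 with $k=h+1$ computes all these coefficients in time $2^{(1-\varepsilon_h)n}\,\mathrm{poly}(n,m)$. The least $v$ with a nonzero coefficient gives the answer. ∎
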